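\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}

\title{The order of the gap below $1/2$ in the Erd\H os--Rogers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{F,K_r}(n)$ be the largest order of an $F$-free induced subgraph that can be found in every $K_r$-free graph on $n$ vertices. Gishboliner, Janzer and Sudakov proved that $f_{F,K_r}(n)=O(n^{1/2-\eps_F})$ for every $K_{r-1}$-free graph $F$, with $\eps_F$ of order $1/v(F)$. For $r=4$ we determine the best possible $\eps_F$ up to an absolute constant factor: every triangle-free graph $F$ of degeneracy $d$ satisfies $f_{F,K_4}(n)=n^{1/2-\Theta(1/d)}$.

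For general $r$, we show that $\eps_F$ can be taken of order $1/(t+dt^2)$ whenever $V(F)$ splits into parts of size at most $t$ so that each triangle lies in one part and the edges between parts form a $d$-degenerate graph. For every $r\geq5$ this is optimal in both $d$ and $t$. We also characterize, for every $r\geq 4$, the families of graphs with clique number $r-2$ for which $\eps_F$ can be chosen independently of $F$.
\end{abstract}

\section{Introduction}

The off-diagonal Ramsey problem asks, for fixed $r$, how large an independent set a $K_r$-free graph on $n$ vertices must contain. The answer is now known to be $n^{1/(r-1)+o(1)}$. The lower bound goes back to Erd\H os and Szekeres \cite{ESz}, and matching constructions were found by Erd\H os \cite{Erdos} for $r=3$, by Mattheus and Verstra\"ete \cite{MaV} for $r=4$, and by Brada\v c \cite{Bradac} for all $r$.

Erd\H os and Rogers \cite{ER} proposed looking for a large $K_s$-free set instead of an independent one. More generally, for a graph $F$ with at least one edge, let $f_{F,K_r}(n)$ be the largest $m$ such that every $K_r$-free graph on $n$ vertices has $m$ vertices spanning no (not necessarily induced) copy of $F$. The case where $F$ is a clique has a long history; see \cite{Sudakov,DR,GJ,JS} and the recent paper of Brada\v c, Janzer and Sarkar \cite{BJS}. General graphs $F$ were taken up by Balogh, Chen and Luo \cite{BCL} and by Mubayi and Verstra\"ete \cite{MV}.

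If $F$ has clique number $r-1$, then $f_{F,K_r}(n)=\Theta(\sqrt{n\log n})$, as shown by Morris, Sahasrabudhe and Verstra\"ete \cite{MSV}. Answering a question from \cite{MV}, Gishboliner, Janzer and Sudakov proved that the exponent drops below $1/2$ as soon as the clique number is smaller.

\begin{theorem}[Gishboliner--Janzer--Sudakov \cite{GJS}]\label{thm:GJS}
If $r\geq4$ and $F$ is a $K_{r-1}$-free graph on $s$ vertices, then $f_{F,K_r}(n)=O(n^{1/2-1/(8s-10)}(\log n)^3)$.
\end{theorem}

They also proved that $f_{F,K_4}(n)=\Omega(n^{1/2-6/\sqrt d})$ when $F$ has minimum degree $d$. These two bounds depend on different parameters of $F$ and can be very far apart. A better upper bound is known for some sparse bipartite graphs: if $\mathrm{ex}(m,F)=O(m^{1+\alpha})$ with $\alpha<1/2$, then $f_{F,K_4}(n)\leq n^{1/(3-2\alpha)+o(1)}$ \cite{BCL,Nenadov}. This does not cover any graph containing a $4$-cycle, and the following questions were left open.

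\begin{problem}[Gishboliner--Janzer--Sudakov \cite{GJS}]\label{prob}
How fast does the exponent of $f_{K_{t,t},K_4}(n)$ approach $1/2$ as $t$ grows? Does the exponent of $f_{K_{2,t},K_4}(n)$ stay bounded away from $1/2$?
\end{problem}

Our first result determines the gap between the exponent and $1/2$ up to an absolute constant factor, for every graph $F$ covered by the case $r=4$ of Theorem \ref{thm:GJS}. The \emph{degeneracy} $d(F)$ is the largest minimum degree of a subgraph of $F$.

\begin{theorem}\label{thm:K4}
There is an absolute constant $c>0$ such that every triangle-free graph $F$ of degeneracy $d\geq1$ satisfies
$$\Omega(n^{1/2-3/d})\leq f_{F,K_4}(n)\leq O(n^{1/2-c/d}).$$
\end{theorem}

Thus the number of vertices of $F$ plays no role. In Problem \ref{prob}, the gap is $\Theta(1/t)$ for $K_{t,t}$ and $\Theta(1)$ for $K_{2,t}$.

For $r\geq5$ the graph $F$ may contain triangles, and the way they are linked also matters. The upper bound in Theorem \ref{thm:K4} is a special case of our next result. A \emph{$(t,d)$-partition} of $F$ is a partition of $V(F)$ into parts of size at most $t$ such that every triangle lies within one part and the edges between different parts form a graph of degeneracy at most $d$.

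\begin{theorem}\label{thm:partition}
There is an absolute constant $c>0$ such that the following holds. If $r\geq4$ and $F$ is a $K_{r-1}$-free graph with a $(t,d)$-partition, then $f_{F,K_r}(n)=O(n^{1/2-c/(t+dt^2)})$.
\end{theorem}

The partition with a single part has $d=0$, and recovers Theorem \ref{thm:GJS} with a smaller constant. At the other extreme, a triangle-free graph can be partitioned into single vertices. The dependence on both parameters is best possible.

\begin{theorem}\label{thm:tight}
There is an absolute constant $C$ such that for all integers $r\geq5$, $t\geq r-2$ and $d\geq0$, some $K_{r-1}$-free graph $F$ with a $(t,d)$-partition satisfies $f_{F,K_r}(n)=\Omega(n^{1/2-C/(t+dt^2)})$.
\end{theorem}

To treat an arbitrary $F$, we measure how well copies of $F$ can be spread out in a graph whose edges lie in very few triangles, as in the problem of Ruzsa and Szemer\'edi \cite{RSz}. For a vector $z$ indexed by $V(F)$ and a set $S\subseteq V(F)$, write $z_S=(z_v)_{v\in S}$.

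\begin{definition}\label{def:system}
An \emph{$F$-system of order $Q\geq2$} is a graph $\Gamma$ with parts $\{v\}\times[Q]$, $v\in V(F)$, in which edges only join parts corresponding to adjacent vertices of $F$, and the ends of each edge have at most one common neighbour in each part. A \emph{transversal} is a vector $z\in[Q]^{V(F)}$ with $(u,z_u)$ adjacent to $(v,z_v)$ for all $uv\in E(F)$. The system has \emph{rate $\eta$} if there is a random transversal $Z$ such that $\PP[Z_S=z_S]\leq Q^{-\eta|S|}$ for all $S$ and $z$. Let $\eta(F)$ be the supremum of the rates of all $F$-systems.
\end{definition}

Clearly $\eta(F)\leq1$. We will see that $\eta(F)\geq1/t$ if $F$ has a $(t,d)$-partition, so $\eta(F)>0$ always, and $\eta(F)=1$ if $F$ is triangle-free.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that the following holds. If $r\geq4$ and $F$ has clique number $r-2$, then, with $d=d(F)$ and $\eta=\eta(F)$,
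$$n^{1/2-\min\{3/d,\ \eta/2\}-o(1)}\leq f_{F,K_r}(n)\leq O(n^{1/2-c\eta^2/d}).$$
\end{theorem}

This tells us exactly when the saving in Theorem \ref{thm:GJS} can be made uniform for such graphs.

\begin{corollary}
Let $r\geq4$ and let $\mathcal F$ be a family of graphs with clique number $r-2$. There is an $\eps>0$ with $f_{F,K_r}(n)=O(n^{1/2-\eps})$ for all $F\in\mathcal F$ if and only if $d(F)$ and $1/\eta(F)$ are bounded on $\mathcal F$.
\end{corollary}

The proof of Theorem \ref{thm:GJS} uses the Hermitian unital and hypergraph containers. We use neither. Our construction starts from a small graph defined by positive semidefinite integer matrices, and the lower bounds in terms of degeneracy come from an entropy argument.

\paragraph{Organization of the paper.} Section \ref{sec:lower} contains all the lower bounds, and Section \ref{sec:upper} all the upper bounds. Section \ref{sec:remarks} lists what remains open.

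Logarithms are natural, $s=v(F)$ throughout, and $n$ is assumed to be large. Constants implicit in $O$ and $\Omega$ may depend on $F$ and $r$.

\section{Lower bounds}\label{sec:lower}

Throughout this section, $r\geq4$ and $F$ contains $K_{r-2}$. Let $G$ be a $K_r$-free graph on $n$ vertices in which every set of $k\leq n$ vertices contains a copy of $F$. Our task is to bound $\lambda=n/k^2$ from above, so we may assume that $\lambda\geq1$.

We begin with the observation underlying the lower bounds in \cite{Sudakov,GJS}. The common neighbourhood of an edge of $G$ is $K_{r-2}$-free, so it has fewer than $k$ vertices. Call a tuple of vertices \emph{popular} if it has at least $k$ common neighbours. These neighbours span an edge, and the tuple lies in the common neighbourhood of that edge. Hence there are at most $n^2k^j$ popular $j$-tuples.

Choose a uniformly random $k$-set and a labelled copy $X=(X_v)_{v\in V(F)}$ of $F$ inside it. Then $\PP[X_S=x_S]\leq(k/n)^{|S|}$ for all $S$ and $x$. Now condition on the most likely value of the family $\{S:X_S\text{ is popular}\}$, and call the members of this family popular as well. The conditioning increases probabilities by a factor $O(1)$. With $\HH$ denoting entropy, put
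$$h(S)=\HH(X_S)-|S|\log k\qquad\text{and}\qquad h(S\mid S')=\HH(X_S\mid X_{S'})-|S|\log k$$
for disjoint $S,S'\subseteq V(F)$. Then $h(S\cup S')=h(S')+h(S\mid S')$, and enlarging $S'$ cannot increase $h(S\mid S')$. The preceding remarks give the following.
\begin{enumerate}
\item[(E1)] $|S|\log\lambda-O(1)\leq h(S)\leq|S|\log n$ for every $S$.
\item[(E2)] If $S$ is popular, then $h(S)\leq2\log n$.
\item[(E3)] If $S\subseteq N_F(v)$ is not popular, then $h(\{v\}\mid S)\leq0$. No edge of $F$ is popular.
\end{enumerate}

The next lemma is the main tool of this section.

\begin{lemma}\label{lem:order}
Let $J$ be a graph of minimum degree at least $\Delta\geq1$ whose vertices, called blocks, are pairwise disjoint $t$-subsets of $V(F)$, and let $b>0$. Suppose that every block $B$ satisfies $h(B)\leq b$, and that whenever $A$ is a union of some neighbours of $B$ in $J$, we have $h(A)\leq2b$ or $h(B\mid A)\leq0$. Then
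$$\log\lambda\leq\frac{6b}{t\Delta}+O(1).$$
\end{lemma}

\begin{proof}
We list the blocks one at a time. Call an unlisted block \emph{forced} if some union $A$ of its listed neighbours has $h(A)>2b$. At each step, list a forced block if there is one, and an arbitrary block otherwise. Let $g(B)=h(B\mid S)$, where $S$ is the union of the blocks listed before $B$, and call $B$ \emph{positive} if $g(B)>0$. A block that is forced when listed is not positive. So when a positive block is listed, no block is forced.

If a positive block has at least $\Delta/2$ earlier neighbours, then (E1) applied to their union gives $(t\Delta/2)\log\lambda\leq2b+O(1)$, and we are done. Assume therefore that every positive block has at least $\Delta/2$ later neighbours.

Fix a block $B$, and let $B_1,\dots,B_j$ be its earlier positive neighbours, in order. If $j\geq1$, then $B$ was not forced when $B_j$ was listed, so
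$$\sum_{i=1}^jg(B_i)\leq h(B_1\cup\dots\cup B_{j-1})+h(B_j)\leq3b.$$
Summing over $B$ shows that the values of $g$ on positive blocks add up to at most $6b\,v(J)/\Delta$. On the other hand, $\sum_Bg(B)\geq t\,v(J)\log\lambda-O(1)$ by (E1).
\end{proof}

\subsection{The lower bounds in Theorems \ref{thm:K4} and \ref{thm:general}}

These follow from the next two propositions.

\begin{proposition}\label{prop:degeneracy}
If $F$ contains $K_{r-2}$ and has degeneracy $d$, then $f_{F,K_r}(n)=\Omega(n^{1/2-3/d})$.
\end{proposition}

\begin{proof}
Let $J$ be a subgraph of $F$ with minimum degree $d$. By (E1)--(E3), Lemma \ref{lem:order} applies with $t=1$ and $b=\log n$. Hence $n/k^2=O(n^{6/d})$.
\end{proof}

\begin{proposition}
If $F$ contains $K_{r-2}$, then $f_{F,K_r}(n)\geq n^{1/2-\eta(F)/2-o(1)}$.
\end{proposition}

\begin{proof}
Fix $0<\eps<1/2$, and suppose that for arbitrarily large $n$ there is a graph $G$ as above with $k=\lceil n^{1/2-\eps}\rceil$. We must show that $\eta(F)\geq2\eps$.

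Keep each vertex independently with probability $1/k$. A given edge retains more than $\log n$ common neighbours with probability at most $1/\lfloor\log n\rfloor!=o(n^{-2})$. So there is a set $U$ with $|U|\geq n/(2k)\geq k$ in which each edge has at most $\log n$ common neighbours. Taking a copy of $F$ in a random $k$-subset of $U$, we get a random copy $Y$ with $\PP[Y_S=y_S]\leq(2k^2/n)^{|S|}$.

Independently colour each vertex of $U$ with probability $1/\log n$, using a uniformly random colour from $V(F)$. Call a copy $y$ \emph{clean} if each $y_v$ has colour $v$ and no coloured vertex outside the copy is adjacent to both ends of one of its edges. Each copy is clean with probability at least
$$(s\log n)^{-s}(1-1/\log n)^{e(F)\log n}=n^{-o(1)}.$$
Fix a colouring for which $Y$ is clean with probability $n^{-o(1)}$.

Let $\Gamma$ be the graph on $V(F)\times U$ joining $(u,y_u)$ to $(v,y_v)$ for every clean copy $y$ and every $uv\in E(F)$. If $(w,a)$ is adjacent to both ends of such an edge, then $a$ has colour $w$ and is adjacent in $G$ to $y_u$ and $y_v$, so $a=y_w$. Thus $\Gamma$ is an $F$-system of order $|U|\leq n$. The copy $Y$, conditioned on being clean, shows that it has rate $2\eps-o(1)$.
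\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}}

Let $j=\lfloor t/3\rfloor\geq1$, and let $P$ be the square of a path on $3j$ vertices. This graph is $K_4$-free, and its vertex set splits into $j$ triangles. Starting from any edge, we can reach all of $P$ by repeatedly adding a common neighbour of two adjacent vertices already reached. So if $B\subseteq V(F)$ induces a copy of $P$ and $e$ is an edge in $B$, then (E3) and (E1) give
\begin{equation}\label{eq:strip}
h(B\setminus e\mid e)\leq0\qquad\text{and}\qquad h(B)\leq2\log n.
\end{equation}

Our graph $F$ is the disjoint union of $K_{r-2}$, which forms one part of the partition, and a graph $F_0$. If $d=0$, let $F_0=P$, as a single part. Then $3j\log\lambda\leq2\log n+O(1)$ by (E1) and \eqref{eq:strip}, which suffices. If $d\geq1$ and $j=1$, then $t\leq5$, and by Proposition \ref{prop:degeneracy} we may take $F_0=K_{d,d}$, partitioned into single vertices.

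Now let $d\geq1$ and $j\geq2$. Put $\Delta=d(j-1)$ and $J=K_{\Delta,\Delta}$, and replace each vertex of $J$ by a block inducing a copy of $P$. In each block, call one of the $j$ disjoint triangles the \emph{hub}, and distribute the $\Delta$ neighbouring blocks among the other $j-1$ triangles, $d$ to each. For every ordered pair $(B,B')$ of adjacent blocks, add a perfect matching between the hub of $B$ and the triangle of $B'$ to which $B$ is assigned. This defines $F_0$.

The edges between any two blocks form a matching and $J$ is triangle-free, so every triangle of $F_0$ lies in a block. Each edge between blocks has an end outside the hubs, and such a vertex lies on exactly $d$ of these edges. Hence $F$ is $K_{r-1}$-free and has a $(t,d)$-partition.

We apply Lemma \ref{lem:order} with $b=2\log n$. Let $A$ be a union of neighbours of a block $B$, and let $A_1,A_2,A_3$ be the neighbourhoods in $A$ of the three hub vertices of $B$. If two of these sets are not popular, then $h(B\mid A)\leq0$ by (E3) and \eqref{eq:strip}. Otherwise two of them, say $A_1$ and $A_2$, are popular. The set $A_1\cup A_2$ consists of one edge from each block in $A$, so \eqref{eq:strip} and (E2) give
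$$h(A)\leq h(A_1\cup A_2)\leq h(A_1)+h(A_2)\leq2b.$$
The lemma yields $\log\lambda\leq\frac{4\log n}{dj(j-1)}+O(1)$. As $j(j-1)\geq t^2/32$, the theorem follows. \qed

\section{Upper bound constructions}\label{sec:upper}

All our upper bounds follow from one statement.

\begin{theorem}\label{thm:system}
There is an absolute constant $c>0$ such that the following holds. Let $r\geq4$, let $F$ be $K_{r-1}$-free, and let $\Gamma$ be an $F$-system of rate $\eta\in(0,1]$. Let $F^*$ be a spanning subgraph of $F$ of degeneracy at most $d$ such that, for each $uv\in E(F)\setminus E(F^*)$, the edges of $\Gamma$ between the parts of $u$ and $v$ form a matching. Then
$$f_{F,K_r}(n)=O\big(n^{1/2-c\eta^2/(d+\eta)}\big).$$
\end{theorem}

The upper bound in Theorem \ref{thm:general} follows by taking $F^*=F$ and a system of rate $\eta(F)/2$.

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Given a $(t,d)$-partition, let $F^*$ consist of the edges between parts. Define $\Gamma$ on $V(F)\times[2]$ by joining $(u,z)$ to $(v,z')$ if $uv\in E(F^*)$, or if $uv\in E(F)$ and $z=z'$. No edge of $F^*$ lies in a triangle of $F$, so $\Gamma$ is an $F$-system. Let $Z$ be constant on each part of the partition, with independent uniform values on different parts. A set $S$ meets at least $|S|/t$ parts, so $\Gamma$ has rate $1/t$. Now apply Theorem \ref{thm:system}.
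\end{proof}

We prove Theorem \ref{thm:system} by overlaying random copies of a graph $H$ with slightly more than $\sqrt n$ vertices. The following proposition, proved in Section \ref{sec:overlay}, says what we need from $H$.

\begin{proposition}\label{prop:overlay}
There is an absolute constant $\gamma\in(0,1/10)$ such that the following holds for every graph $F$, every $r\geq4$ and all large $n$. Let $k$ be an integer with $n^{1/2-\gamma}\leq k\leq n^{1/2}$. Let $H$ be a graph on at most $n^{1/2+\gamma}$ vertices, partitioned into clusters of size at most $n^\gamma$, with the following properties.
\begin{enumerate}
\item[(H1)] $H$ is $K_r$-free, and every $K_{r-1}$ in $H$ has two vertices in the same cluster.
\item[(H2)] Every set of at least $k/(2\log n)$ vertices contains a copy of $F$ lying within one cluster.
\item[(H3)] If each vertex is kept independently with probability $k/(2n)$, then a copy of $F$ survives with probability at least $1/2$.
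\end{enumerate}
Then $f_{F,K_r}(n)<k$.
\end{proposition}

\subsection{Two auxiliary graphs}

Property (H2) calls for many edges inside clusters, and (H3) for many edges between them. To keep (H1), we make sure that edges from two different clusters are never completely joined. The graph of Bollob\'as and Erd\H os \cite{BE} achieves this using the sphere. We use integer matrices instead; as in Behrend's construction \cite{Behrend}, positivity turns one quadratic equation into many linear ones. The quadratic dependence on $m$ below is what gives the sharp order in Theorem \ref{thm:K4}.

\begin{lemma}\label{lem:matrices}
Let $m\geq1$ and $s\geq2$ be fixed, and let $q$ be a large integer. There are a graph $R$ on a set $X$ with $|X|\leq q^{20m^2}$ and a colouring $\kappa:X\times X\to[q^{27}]$ such that the following hold.
\begin{enumerate}
\item[(i)] Every set of at least $q^{-m}|X|$ vertices of $R$ contains a $K_s$.
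\item[(ii)] If $xx'$ and $yy'$ are edges of $R$, then $\kappa$ is not constant on $\{x,x'\}\times\{y,y'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=[q]^{2m}\times\{1\}$, viewed as a set of column vectors, and let $\mathcal M$ be the set of symmetric $(2m+1)\times(2m+1)$ matrices with entries in $[q^3]$. Put $X=U\times\mathcal M$, so that $|X|=q^{2m+3(m+1)(2m+1)}\leq q^{20m^2}$. Join distinct vertices $(u,A)$ and $(u',A')$ if
\begin{equation}\label{eq:edge}
A'-A=\pm P+\alpha uu^\top+\alpha'u'u'^\top
\end{equation}
for some reals $\alpha,\alpha'$ and some positive semidefinite matrix $P$ of rank at least $m+1$.

To prove (i), let $Y\subseteq X$ have size at least $q^{-m}|X|=q^m|\mathcal M|$. For $1\leq j\leq N:=s(m+2)$, define $\psi_j(u,A)=A+juu^\top$. These matrices have entries in $[2q^3]$, so each $\psi_j$ takes $O_m(|\mathcal M|)$ values. As long as a fibre of some $\psi_j$ contains between $1$ and $q^{m-1}$ elements of $Y$, delete these elements. Each fibre is emptied at most once, so we delete $O_{m,s}(q^{m-1}|\mathcal M|)$ elements, and a non-empty set $Y'$ remains.

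The elements of a fibre have distinct vectors $u$. A linear subspace of dimension at most $m$ contains at most $q^{m-1}$ vectors of $U$, since those vectors lie in an affine subspace of dimension $m-1$. Starting from any $x_0=(u_0,A_0)\in Y'$, we can therefore choose $x_j=(u_j,A_j)\in Y'$ for $j=1,\dots,N$ so that $\psi_j(x_j)=\psi_j(x_{j-1})$ and $u_j$ is outside the span of $\{u_i:\max(0,j-m)\leq i<j\}$. Then any $m+1$ consecutive vectors $u_j$ are linearly independent. Summing the identities $A_j-A_{j-1}=j(u_{j-1}u_{j-1}^\top-u_ju_j^\top)$ gives, for $i<l$,
$$A_l-A_i=\sum_{i<j<l}u_ju_j^\top+(i+1)u_iu_i^\top-l\,u_lu_l^\top.$$
If $l-i\geq m+2$, then the sum is positive semidefinite of rank at least $m+1\geq2$. In particular $x_i\neq x_l$, and these vertices are adjacent. So the vertices $x_j$ with $(m+2)\mid j$ form a clique, proving (i).

We turn to the colouring. Given $x=(u,A)$ and $y=(v,B)$, put $\theta=\sum_{i=1}^{2m}u(i)v(i)$ and $D=\mathrm{diag}(1,\dots,1,-\theta)$. Then $D$ is invertible and $u^\top Dv=0$. Give $(x,y)$ the colour
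$$\big(\theta,\ v^\top DADv,\ u^\top DBDu,\ \tr(ADBD)\big).$$
Its entries are integers of absolute value $O_m(q^2)$, $O_m(q^7)$, $O_m(q^7)$ and $O_m(q^{10})$, so at most $q^{27}$ colours occur.

Suppose that (ii) fails for $x=(u,A)$, $x'=(u',A')$, $y=(v,B)$ and $y'=(v',B')$. All four pairs have the same matrix $D$. Let $P$ and $P'$ be the positive semidefinite matrices given by \eqref{eq:edge} for $xx'$ and $yy'$. Each $w\in\{Dv,Dv'\}$ is orthogonal to $u$ and $u'$, and the second entry of the colour gives $w^\top(A'-A)w=0$. Hence $w^\top Pw=0$, and so $Pw=0$. In the same way, the third entry gives $P'Du=P'Du'=0$. By the fourth entry,
$$0=\tr\big((A'-A)D(B'-B)D\big)=\pm\tr(PDP'D),$$
where the relations just found make all other terms of the expansion vanish. Two positive semidefinite matrices whose product has trace zero have orthogonal ranges. This is impossible for $P$ and $DP'D$, which both have rank at least $m+1$ in dimension $2m+1$.
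\end{proof}

The second graph will let us find $F$ in a cluster without creating a $K_{r-1}$ there. It consists of random blow-ups of $F$ placed on lines, following Dudek and R\"odl \cite{DR}.

\begin{lemma}\label{lem:lines}
Let $F$ be $K_{r-1}$-free and let $Q$ be large. There is a $K_{r-1}$-free graph $R'$ on a set $W$ with $|W|\leq8Q^6$ such that, for any sets $W_v\subseteq W$ $(v\in V(F))$ of size at least $|W|/Q$, there are $w_v\in W_v$ with $w_uw_v\in E(R')$ for all $uv\in E(F)$.
\end{lemma}

\begin{proof}
Take a prime $p\in[Q^2,2Q^2]$, let $W=\mathbb F_p^3$, and consider the $p^3$ lines with directions $(1,a,a^2)$, $a\in\mathbb F_p$. For each line, give each of its points a uniformly random colour from $V(F)$, all choices being independent, and join two of its points if their colours are adjacent in $F$. Any three distinct directions are linearly independent. So every triangle, and hence every clique, lies in one line, and the graph is $K_{r-1}$-free.

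Fix sets $W_v$, and let $\beta\geq1/Q$ be the density of one of them. A non-zero vector is orthogonal to at most two of the $p$ directions. By Parseval's identity, the density of this set on a random line therefore has variance at most $2\beta/p$. By Chebyshev's inequality, it is below $\beta/2$ with probability at most $8/(\beta p)\leq8/Q$. Thus at least $p^3/2$ lines meet every $W_v$ in at least $Q/2$ points. Such a line provides the required vertices unless, for some $v$, none of its points in $W_v$ has colour $v$. Hence the conclusion fails for these sets with probability at most $(se^{-Q/(2s)})^{p^3/2}$. A union bound over the at most $2^{sp^3}$ choices of the sets completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:system}}

Let $Q_0$ be the order of $\Gamma$. Using labels from $[Q_0]^i$ and requiring adjacency in every coordinate, we obtain an $F$-system of order $Q_0^i$. It has rate $\eta$, as we may take independent transversals in the coordinates, and matchings remain matchings. So we may take the order to be any power of $Q_0$.

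Let $\gamma$ be as in Proposition \ref{prop:overlay}, let $m=\lceil100(d+\eta)/\eta\rceil$, and let $\Gamma$ have order $Q$, the largest power of $Q_0$ not exceeding $n^{\gamma/(22m)}$. Put
$$q=\lceil Q^{1/m}\rceil,\qquad\lambda=Q^{\eta/4},\qquad k=\big\lceil\sqrt{n/\lambda}\,\big\rceil.$$
Then $k=\Theta(n^{1/2-\gamma\eta/(176m)})$ and $m\leq101(d+\eta)/\eta$. It therefore suffices to construct a graph $H$ as in Proposition \ref{prop:overlay}.

Take $R,X,\kappa$ from Lemma \ref{lem:matrices} and $R',W$ from Lemma \ref{lem:lines}. A \emph{cluster} is a copy of $X\times[Q]\times W$ in which $(x,z,w)$ and $(x',z',w')$ are adjacent if
$$xx'\in E(R),\qquad z\neq z'\qquad\text{and}\qquad ww'\in E(R').$$
It has at most $8q^{20m^2}Q^7\leq Q^{22m}\leq n^\gamma$ vertices. The vertex set of $H$ consists of disjoint sets $V_v$, $v\in V(F)$. Each is a union of the same number of disjoint clusters, chosen so that $|V_v|=(1+o(1))kQ/\lambda$. Thus $v(H)\leq n^{1/2+\gamma}$. The \emph{label} of a vertex $(x,z,w)$ in $V_v$ is the vertex $(v,z)$ of $\Gamma$.

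Different clusters in the same $V_v$ are not joined. For $uv\in E(F)\setminus E(F^*)$, join vertices of $V_u$ and $V_v$ whenever their labels are adjacent. For $uv\in E(F^*)$, fix an order of $u$ and $v$, and for each pair of clusters $C\subseteq V_u$, $C'\subseteq V_v$ choose an independent uniform colour $\kappa_{CC'}\in[q^{27}]$. Join $(x,z,w)\in C$ to $(x',z',w')\in C'$ if their labels are adjacent and $\kappa(x,x')=\kappa_{CC'}$. We show that (H1) and (H2) always hold, and that (H3) holds for some choice of the colours.

\paragraph{Property (H1).} A clique with at most one vertex in each $V_v$ has at most $r-2$ vertices, as $F$ is $K_{r-1}$-free. Consider then a clique $K$ with $|K\cap V_u|\geq2$. The vertices of $K\cap V_u$ lie in one cluster and have distinct labels, and there are at most $r-2$ of them because $R'$ is $K_{r-1}$-free. The clique cannot meet two further sets $V_v$ and $V_{v'}$, since an edge of $\Gamma$ would then have two common neighbours in the part of $u$. If it meets one further set $V_v$, then $\Gamma$ is not a matching between the parts of $u$ and $v$, so $uv\in E(F^*)$. Lemma \ref{lem:matrices}(ii) now gives $|K\cap V_v|=1$. Hence $|K|\leq r-1$, and (H1) follows.

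\paragraph{Property (H2).} Since $\lambda/\log n\to\infty$, a set of at least $k/(2\log n)$ vertices has density at least $2s/Q$ in some cluster. Let $Y$ be its intersection with that cluster, so that $|Y|\geq2s|X||W|$. Call $(x,z)$ \emph{rich} if $(x,z,w)\in Y$ for at least $|W|/Q$ elements $w$. The pairs that are not rich account for at most $|X||W|$ elements of $Y$. The rich pairs whose $x$ lies in fewer than $s$ rich pairs account for at most $(s-1)|X||W|$. Each $x$ accounts for at most $Q|W|$ elements, so at least $|X|/Q\geq q^{-m}|X|$ elements $x$ lie in $s$ or more rich pairs.

By Lemma \ref{lem:matrices}(i), these elements contain a clique $\{x_v:v\in V(F)\}$ of $R$. Choose distinct $z_v$ with each $(x_v,z_v)$ rich. Lemma \ref{lem:lines}, applied to the sets $W_v=\{w:(x_v,z_v,w)\in Y\}$, gives a copy of $F$ in $Y$.

\paragraph{Property (H3).} Keep each vertex of $H$ with probability $k/(2n)$. The labels appear among the kept vertices independently, each with the same probability $\rho=(1+o(1))/(2\lambda^2)$. Select one kept vertex for each label that appears. The probability that some cluster contains two kept vertices is at most $v(H)n^\gamma(k/n)^2=o(1)$. When this does not happen, different pairs of selected vertices are governed by independent colours. So, up to an event of probability $o(1)$, the selected vertices span the following random subgraph of $\Gamma$: each vertex is retained with probability $\rho$, each edge corresponding to an edge of $F^*$ is retained with probability $p=q^{-27}$, and all other edges between retained vertices are present.

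Since $27d/m\leq0.27\eta$, we have $p^d\geq Q^{-\eta/3}$, and hence $Q^\eta\rho p^d\to\infty$. Let $Z,Z'$ be independent copies of the random transversal from Definition \ref{def:system}, and let $\xi$ be the sum of $\PP[Z=z]$ over all transversals $z$ that survive in this random subgraph. Two transversals that agree exactly on $S$ share $|S|$ vertices and at most $d|S|$ edges corresponding to $F^*$. Therefore
$$\frac{\EE\xi^2}{(\EE\xi)^2}\leq\sum_{S\subseteq V(F)}\PP[Z_S=Z'_S]\,(\rho p^d)^{-|S|}\leq\left(1+\frac1{Q^\eta\rho p^d}\right)^s=1+o(1).$$
Thus a copy of $F$ survives with probability $1-o(1)$, taken over the kept vertices and the colours. By averaging, (H3) holds for some choice of the colours. \qed

\subsection{Proof of Proposition \ref{prop:overlay}}\label{sec:overlay}

Gowers and Janzer \cite{GJ} and Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} overlay random complete multipartite graphs and then delete edges. We do the same with copies of $H$, using a deletion rule that takes the clusters into account. In this subsection, $a\lesssim b$ means that $a\leq n^{C\gamma}b$ for an absolute constant $C$. We take $\gamma$ small enough in terms of the finitely many constants $C$ that occur.

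Let $M=\lceil n^{1/2+\gamma}\rceil$, and let $\phi_1,\dots,\phi_M:V(H)\to[n]$ be independent uniformly random injections. Call their images $\ell_1,\dots,\ell_M$ \emph{lines}; lines with different indices count as different. Two vertices are \emph{collinear} if some line contains both.

Let $\mathcal L$ be a family of lines. Two distinct vertices are \emph{mates} with respect to $\mathcal L$ if they lie in $\phi_i(C)$ for some cluster $C$ and some $\ell_i\in\mathcal L$. Let $\ell^+$ consist of the vertices of $\ell$ and all their mates. We say that $\mathcal L$ \emph{blocks} a pair of distinct vertices if they can be named $a,b$ so that one of the following holds.
\begin{enumerate}
\item[(B1)] $a\in\ell$ and $b\in\ell^+$ for some $\ell\in\mathcal L$.
\item[(B2)] There are two further vertices $x,y$ and five different lines of $\mathcal L$ containing the pairs $ax$, $ay$, $bx$, $by$ and $xy$, respectively.
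\end{enumerate}
Enlarging $\mathcal L$ can only block more pairs, and a blocked pair is already blocked by at most five lines. When no family is specified, we mean the family of all lines.

Let $G$ be the graph on $[n]$ that contains, for each $i$, those edges of $\phi_i(H)$ which are not blocked by the lines other than $\ell_i$. To exclude $K_r$ we use the following fact, as in \cite{GJS}.

\begin{lemma}[{Janzer--Sudakov \cite[Lemma 2.2]{JS}}]\label{lem:JS}
If the edges of $K_r$ are partitioned into cliques with at most $r-2$ vertices each, then some $K_4$ has its six edges in six different cliques.
\end{lemma}

\begin{claim}
$G$ is $K_r$-free.
\end{claim}

\begin{proof}
Suppose that $K$ is an $r$-clique. By (B1), each edge of $G$ lies in exactly one line. So the sets $K\cap\ell$ partition the edges of $K$, and each of them is the image of a clique of $H$. If they all have at most $r-2$ vertices, then Lemma \ref{lem:JS} yields an edge that was deleted under (B2).

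Otherwise, by (H1), some line $\ell$ contains exactly $r-1$ vertices of $K$, two of which, $b$ and $b'$, come from the same cluster. Let $a$ be the vertex of $K$ outside $\ell$, and let $\ell'$ be the line containing $ab'$. Then $b\notin\ell'$, since only $\ell$ contains $bb'$. So the line containing $ab$ is neither $\ell$ nor $\ell'$. But these two lines block $ab$ by (B1), a contradiction.
\end{proof}

It remains to show that, with high probability, every $k$-set contains a copy of $F$. Call a $k$-set \emph{heavy} if some line contains more than $k/\log n$ of its vertices, and \emph{light} otherwise. Put $\delta=(\log n)^{-1/3}$.

\subsubsection{The number of blocked pairs}

\begin{lemma}\label{lem:blocked}
With high probability, there are $\lesssim n^{3/2}$ blocked pairs, and every light set contains at most $\delta\binom k2$ of them.
\end{lemma}

\begin{proof}
By the Chernoff bound, with high probability every vertex lies on $\lesssim1$ lines. If a set $Z$ is determined by the injections other than $\phi_i$, then the hypergeometric Chernoff bound gives $|\ell_i\cap Z|\leq2|Z|v(H)/n+n^\gamma$ with probability $1-e^{-\Omega(n^\gamma)}$. We use only polynomially many such pairs $(\ell_i,Z)$, so we may assume for all of them that
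\begin{equation}\label{eq:hit}
|Z|\lesssim\sqrt n\quad\text{implies}\quad|\ell_i\cap Z|\lesssim1.
\end{equation}
In particular, any two lines share $\lesssim1$ vertices. None of the sets $Z$ will depend on the light set $T$ under consideration.

\emph{Pairs of type (B1).} Each vertex has $\lesssim1$ mates. Hence $|\ell^+|\lesssim\sqrt n$, and there are $\lesssim n^{3/2}$ pairs of this type.

We claim that $|\ell^+\cap(\ell')^+|\lesssim1$ for different lines $\ell,\ell'$. A vertex in this intersection lies on a walk of length at most two from $\ell'$ to $\ell$ in the graph of mates. Until it first reaches $\ell$, this walk uses no cluster of $\ell$. So it meets $\ell\cap Z$, where $Z$ is the set of vertices within distance two of $\ell'$ in the graph of mates defined by the lines other than $\ell$. By \eqref{eq:hit}, $|\ell\cap Z|\lesssim1$. Only $\lesssim1$ vertices are within distance two of $\ell\cap Z$, which proves the claim.

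Let $T$ be light, and call $\ell$ \emph{large} if $|T\cap\ell^+|\geq k^{2/3}$. The sum of $|T\cap\ell^+|$ over large lines is at most $2k$. Indeed, otherwise at most $2k^{1/3}+1$ of these sets would have total size more than $2k$, and by the claim and inclusion--exclusion their union would be larger than $T$. Treating the large lines and the others separately, we get
\begin{equation}\label{eq:B1}
\sum_\ell|T\cap\ell|\,|T\cap\ell^+|\leq\frac k{\log n}\cdot2k+k^{2/3}\sum_\ell|T\cap\ell|\leq\frac{3k^2}{\log n}.
\end{equation}
This bounds the number of pairs of type (B1) in $T$, and also the number of ordered collinear pairs.

\emph{Pairs of type (B2).} Let $D(a,b)$ be the union of the sets $\ell\cap\ell'$ over different lines $\ell\ni a$ and $\ell'\ni b$, so that $|D(a,b)|\lesssim1$. Let $B(a)$ be the set of $b$ for which (B2) holds. In (B2) we have $y\in D(a,x)$ and $b\in D(x,y)$, so each choice of $a$ and $x$ leaves $\lesssim1$ choices for $b$. As $x$ is collinear with $a$, we get $|B(a)|\lesssim\sqrt n$. This proves the first assertion of the lemma.

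Let $B^*(a)$ be the set of $b\in B(a)$ that are not collinear with $a$. We claim that $|B^*(a)\cap B^*(a')|\lesssim1$ if $a,a'$ are distinct and not collinear. For each $b$ in this intersection, fix configurations as in (B2) for $ab$ and $a'b$, with further vertices $x,y$ and $x',y'$, respectively. There are $\lesssim1$ choices for the line $\ell$ used for $ax$, so we may fix it. Note that $a',b\notin\ell$.

If the configuration for $a'b$ uses $\ell$, then it must use it for $x'y'$. Each of $x',y'$ then lies on $\ell$ and on a line through $a'$. So there are $\lesssim1$ choices for these vertices, and hence for $b\in D(x',y')$. If that configuration does not use $\ell$, then $x$ lies in
$$Z=\bigcup_{b\in B^-(a')}\ \bigcup_{y\in D^-(a,b)}D^-(b,y),$$
where $B^-$ and $D^-$ are defined as $B$ and $D$, but using only the lines other than $\ell$. Since $|Z|\lesssim\sqrt n$, \eqref{eq:hit} leaves $\lesssim1$ choices for $x$, and hence for $b$. This proves the claim.

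For $b\in T$, let $g(b)$ be the number of $a\in T$ with $b\in B^*(a)$. By the claim and \eqref{eq:B1},
$$\sum_{b\in T}g(b)^2=\sum_{a,a'\in T}|B^*(a)\cap B^*(a')\cap T|\leq\frac{4k^3}{\log n}.$$
The Cauchy--Schwarz inequality gives $\sum_{b\in T}g(b)\leq2k^2/\sqrt{\log n}$. Together with \eqref{eq:B1}, this proves the second assertion.
\end{proof}

\subsubsection{Finding copies of $F$}

Let $\mathcal E$ be the event that the conclusion of Lemma \ref{lem:blocked} holds.

We first deal with heavy sets. Fix $i$, condition on the injections other than $\phi_i$, and suppose that their lines block $\lesssim n^{3/2}$ pairs, as they do whenever $\mathcal E$ holds. Reveal $\phi_i$ one cluster at a time. There are $\lesssim\sqrt n$ clusters, and the image of each contains one of these pairs with conditional probability $\lesssim n^{-1/2}$. So with probability $1-e^{-\Omega(n^\gamma)}$ this happens for $\lesssim1$ clusters, which together have $\lesssim1$ vertices. With high probability this holds for every $i$. A heavy set then has at least $k/(2\log n)$ vertices in the remaining clusters of some line, and (H2) gives a copy of $F$ none of whose edges is deleted.

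For light sets we use a decoupling argument similar to the random ordering argument in \cite{MSV}. Fix a $k$-set $T$, and call $i$ \emph{successful} if $\phi_i^{-1}(T)$ contains a copy of $F$ in $H$. Reveal $\phi_i$ one vertex at a time. While fewer than $k/2$ vertices have landed in $T$, the next one does so with probability at least $k/(2n)$. So we can couple $\phi_i^{-1}(T)$ with the random set in (H3) so that it either contains that set or has size at least $k/2$. By (H2) and (H3), each $i$ is successful with probability at least $1/2$, independently. Hence at least $M/4$ indices are successful, except with probability at most $e^{-M/16}$.

For each successful $i$, choose a copy of $F$ by a rule depending only on the set $\phi_i^{-1}(T)$, and let $S_i$ be the image of its vertex set. Given that $i$ is successful, $S_i$ is a uniformly random $s$-subset of $T$.

Suppose that at least $M/4$ indices are successful and $G[T]$ is $F$-free. Then each $S_i$ contains a pair blocked by at most five lines other than $\ell_i$. A uniformly random set $I\subseteq[M]$ contains $i$ and avoids the indices of these lines with probability at least $1/64$. So for some $I$, at least $M/256$ successful indices $i\in I$ have a pair in $S_i$ that is blocked by $\{\ell_j:j\notin I\}$.

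Now fix $I$ and condition on the injections $\phi_j$ with $j\notin I$. If their lines block more than $\delta\binom k2$ pairs in $T$, then $T$ is heavy or $\mathcal E$ fails. Otherwise each $i\in I$ has the above property with probability at most $s^2\delta$, independently. Summing over $I$ and over the set of such indices, we obtain
$$\PP[\mathcal E\text{ holds, $T$ is light and $G[T]$ is $F$-free}]\leq e^{-M/16}+4^M(s^2\delta)^{M/256}\leq2e^{-M/16}.$$
There are at most $n^k=e^{o(M)}$ sets $T$. So with high probability every $k$-set in $G$ contains a copy of $F$, which proves Proposition \ref{prop:overlay}. \qed

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:partition} and Proposition \ref{prop:degeneracy} extend Theorem \ref{thm:K4} to all $r$ when the triangles of $F$ form small components. Indeed, suppose that $F$ has clique number $r-2$ and that the edges lying in triangles form components with at most $t$ vertices. Then the gap below $1/2$ has order $1/d(F)$, with constants depending only on $t$.

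\subsection{Open problems}

\begin{itemize}
\item For $r\geq5$ and an arbitrary $F$ with clique number $r-2$, we have not determined the gap up to a constant factor: the two bounds in Theorem \ref{thm:general} are only polynomially related. A parameter that does so would have to distinguish the graphs in Theorem \ref{thm:tight}, whose gap has order $1/(dt^2)$ for $d\geq1$, from the disjoint union of $K_{r-2}$, $K_{d,d}$ and the square of a $t$-vertex path, whose gap has order $1/(d+t)$.
\item Is there a combinatorial description of the families on which $\eta$ is bounded away from zero? We do not know one even for graphs of bounded maximum degree.
\item Our constant $c$ is small, and we do not improve Theorem \ref{thm:GJS} when $F$ is a clique. In particular, the exponent of $f_{K_3,K_5}(n)$ is still only known to lie between $5/12$ \cite{Sudakov} and $3/7$ \cite{JS,BJS}.
\end{itemize}

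\end{document}
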